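\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand\len{\operatorname{len}}
\newcommand\Geo{\operatorname{Geo}}

\begin{document}

\title{Geodesics in Thompson's group $F$ for arbitrary generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Thompson's group $F$ does not have the falsification by
fellow traveler property with respect to any finite generating set.
Every Cayley graph of $F$ contains paths which are geodesic up to a
bounded error, but which stray logarithmically far from all geodesics
with the same endpoints. The same holds for $T$ and $V$, and for any
graph on which one of these groups acts geometrically. We also show
that the words which are geodesic up to a large fixed error never form
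a regular language, and that every sufficiently large ball in a word
metric is a generating set with infinitely many cone types. The proofs
count carets and need no formula for word length.
\end{abstract}

\maketitle

\section{Introduction}

A graph has the {\em falsification by fellow traveler property} (FFTP)
if there is a constant $K$ so that every non-geodesic path is
$K$-fellow traveled by a shorter path with the same endpoints. Neumann
and Shapiro \cite{ns} introduced this property and showed that in a
Cayley graph it gives a regular language of geodesics and a rational
growth series. It depends on the generating set. Every virtually
abelian group has it for a suitable generating set, but may fail it for
others \cite{ns}. Elder \cite{elder} proved that a group with the FFTP
has type $F_3$ and at most quadratic Dehn function. Thompson's group
$F$ passes both tests \cite{bg,guba}.

Geodesics in $F$ are well understood for the standard generators,
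through Fordham's length formula \cite{fordham} and the work of Cleary
and Taback \cite{ct}. For these generators $F$ is not almost convex
\cite{ctac,bb}, adjacent elements can have widely separated geodesics
\cite{seesaw}, and there are infinitely many cone types \cite{cet}.
Horak, Stein and Taback \cite{hst} proved that almost convexity also
fails for $\{x_0,\dots,x_n\}$. These results rule out the FFTP for the
generating sets in question. Each rests on an exact length formula, and
to our knowledge it has remained open whether $F$ has the FFTP for some
other finite generating set.

We show that it does not. We use two ideas from \cite{ct} which survive
any change of generators: word length bounds the number of carets, and
a generator rearranges a tree only near its root. In place of a length
formula we choose an element carrying as many carets as its length
allows. A geodesic to such an element has no room for wasted work,
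while a slightly longer path can hide wasted work deep in the tree.
The argument does not decide whether almost convexity fails, or whether
there are infinitely many cone types, for {\em every} generating set.
We leave those two stronger questions open.

The paper is arranged as follows.

\begin{itemize}
\item
In {\bf Section 2} we recall tree pair diagrams and describe how an
arbitrary finite set of generators acts on them.

\item
In {\bf Section 3} we construct {\em saturated} elements and examine
the geodesics which lead to them.

\item
In {\bf Section 4} we prove that geodesics are unstable in every Cayley
graph of $F$, $T$ and $V$. The failure of the FFTP follows.

\item
In {\bf Section 5} we apply the same elements to regular languages and
cone types.
\end{itemize}

\section{Thompson's groups}

\subsection{Tree pair diagrams}

For a finite binary word $u$, let $\len(u)$ be its length and let $[u]$
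be the set of infinite binary sequences beginning with $u$. We identify
$u$ with a node of the infinite rooted binary tree. An element of $V$
is given by two finite rooted binary trees and a bijection between
their leaves. It acts on sequences by replacing a leaf of the first
tree with the corresponding leaf of the second. The subgroups $F$ and
$T$ consist of the elements whose bijections preserve the linear and
the cyclic order, respectively. See Cannon, Floyd and Parry \cite{cfp}
for background. We let these groups act on sequences on the right, so
that in a product $gh$ the map $g$ is applied first.

We say that $h \in V$ is {\em rigid at} $u$ if there is a word $u'$
with $(u\xi)h=u'\xi$ for all sequences $\xi$. We then write $u'=uh$.
Three facts will be used constantly.
\begin{enumerate}
\item If $h$ is rigid at $u$, it is rigid at each extension $uv$, and
$(uv)h=(uh)v$.
\item Distinct words at which $h$ is rigid have distinct images.
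\item If $h$ is rigid at $u$, then $hh'$ is rigid at $u$ exactly when
$h'$ is rigid at $uh$.
\end{enumerate}
The words at which $h$ is not rigid are the carets of the first tree in
its reduced diagram. Let $N(h)$ be their number. The two trees have
equally many carets, so $N(h^{-1})=N(h)$.

For $f \in F$, let $f_{[u]} \in F$ send $u\xi$ to $u(\xi f)$ and fix
everything outside $[u]$. It is rigid at $uv$ exactly when $f$ is rigid
at $v$. In particular, it is not rigid at $u$ unless $f=1$. We have
\begin{equation}\label{eq:conj}
f_{[u]}\,h=h\,f_{[uh]} \qquad\text{whenever $h$ is rigid at $u$.}
\end{equation}

\begin{example}\label{ex:x}
Let $x \in F$ be given by $00\mapsto 0$, $01 \mapsto 10$,
$1 \mapsto 11$, and put $b=x_{[0]}$. For $m \geq 1$ the element $x^m$
sends $0^{m+1}$ rigidly to $0$, so \eqref{eq:conj} gives
$$x^m\, b\, x^{-m}=x_{[0^{m+1}]}.$$
Neither $x^m$ nor $x^m b x^{-m}$ is rigid at $0^m$. Hence each of
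$x^m$, $x^{-m}$ and $x^mbx^{-m}$ has more than $m$ carets.
\end{example}

\subsection{Word metrics}

Throughout the paper $G$ is a group with $F \leq G \leq V$, acting
properly and cocompactly by automorphisms on a connected, locally
finite graph $\Gamma$. Fix a vertex $o$ and write
$$d(g,h)=d_\Gamma(go,ho), \qquad |g|=d(1,g).$$
Then $d$ is invariant under left multiplication. Choose an integer $R$
so that every vertex lies within $R$ of the orbit of $o$. The set
$\Sigma=\{s \in G : |s| \leq 2R+1\}$ is finite and symmetric. The main
case is a Cayley graph, where $o=1$, $R=0$ and $|g|$ is word length.

Let $p_0,\dots,p_L$ be a geodesic from $o$ to $go$, with $L \geq 1$.
A {\em track} of it is a sequence $1=y_0,y_1,\dots,y_L=g$ in $G$ with
$d_\Gamma(y_io,p_i)\leq R$. In a Cayley graph this is just the
geodesic. Each $y_i^{-1}y_{i+1}$ lies in $\Sigma$, and for $i \leq j$,
\begin{equation}\label{eq:track}
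|y_i| \leq i+R, \qquad d(y_i,y_j)\leq j-i+2R, \qquad
d(y_j,g)\leq L-j+R.
\end{equation}
In particular every $g \in G$ is a product of at most $|g|+1$ elements
of $\Sigma$.

\subsection{How generators affect a tree pair diagram}

Let $C=\max\{N(s):s \in \Sigma\}$. The next lemma is the lower bound in
the caret estimates of \cite{bcs} and \cite[Theorem 3.1]{ct}. We
include the short proof.

\begin{lemma}\label{lem:count}
Every $g \in G$ satisfies $N(g) \leq C(|g|+1)$.
\end{lemma}

\begin{proof}
If $hh'$ is not rigid at $u$, then either $h$ is not rigid at $u$, or
$h$ is rigid at $u$ and $h'$ is not rigid at $uh$. Distinct words have
distinct images, so $N(hh') \leq N(h)+N(h')$. Now write $g$ as a
product of at most $|g|+1$ elements of $\Sigma$.
\end{proof}

Let $\ell \geq 1$ bound the depths of all leaves in the diagrams of the
elements of $\Sigma$. Each element of $\Sigma$ is then rigid at every
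word of length at least $\ell$, and shortens it by at most $\ell$.
The following lemma replaces the explicit rotations used in
\cite[\S 2.4]{ct}.

\begin{lemma}\label{lem:root}
Let $h_0,\dots,h_r \in G$ satisfy $h_i^{-1}h_{i+1} \in \Sigma$ for all
$i<r$, and suppose that $h_0$ is rigid at $u$.
\begin{enumerate}
\item If $h_r$ is not rigid at $u$, then for some $i<r$ the element
$h_i$ is rigid at $u$ and $\len(uh_i)<\ell$.
\item If $\len(uh_0)\geq \ell r$, then $h_r$ is rigid at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h_i$ is rigid at $u$ and $\len(uh_i)\geq \ell$, then $h_{i+1}$ is
rigid at $u$ and $\len(uh_{i+1}) \geq \len(uh_i)-\ell$. For (1), take
the last $i$ for which $h_i$ is rigid at $u$. Part (2) follows by
induction.
\end{proof}

\section{Saturated elements}

\subsection{Construction}

With $x$ and $b$ as in example \ref{ex:x}, set
$$A=2R+\max\{|b_{[v]}| : \len(v)<\ell\}, \qquad m=CA+1, \qquad c=x^m.$$
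Each of $c$, $c^{-1}$ and $cbc^{-1}$ has more than $m$ carets.

For integers $q \geq 1$ and $n \geq 2\ell$, let
$$U=\{0^j1w : 0 \leq j \leq n/2,\ \len(w)=q\}.$$
There are at least $2^{q-1}n$ words in $U$. The sets $[u]$ with
$u \in U$ are disjoint from each other and from $[0^n]$. Consider
elements
$$g=x_{[0^n]}\prod_{u \in P}\varphi(u)_{[u]},$$
where $P \subseteq U$ and each $\varphi(u) \in F$ has at least $m$
carets. The factors commute, and we call $\varphi(u)$ the
{\em decoration} at $u$. Such an element is {\em cheap} if
$$|g| \leq |x_{[0^n]}|+A\cdot\#P.$$
The undecorated element $x_{[0^n]}$ is cheap. A cheap element with
$\#P$ as large as possible is called {\em saturated}.

A saturated element is not rigid at $0^n$, so it has more than $n$
carets. By lemma \ref{lem:count} its length tends to infinity with $n$.
We always take $n$ large enough that this length is positive.

\begin{lemma}\label{lem:sat}
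There is a constant $\kappa$, independent of $n$ and $q$, so that every
saturated element $g$ has the following properties.
\begin{enumerate}
\item We have $\#P \leq \kappa n$ and $|g| \leq \kappa n$. Every term
of a track for $g$ has at most $\kappa n$ carets.
\item If $g'$ is obtained from $g$ by adding decorations at one or more
words of $U \setminus P$, then $|g'|>|g|+A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By example \ref{ex:x}, $|x_{[0^n]}| \leq \kappa_0 n$ with
$\kappa_0=2|x|+|b|$. Each decoration contributes at least $m$ carets to
$g$, so lemma \ref{lem:count} gives
$$(CA+1)\,\#P \leq N(g) \leq C(\kappa_0 n+A\cdot\#P+1).$$
Thus $\#P \leq C(\kappa_0n+1)$. Since $g$ is cheap, $|g|$ is also
bounded linearly in $n$. A term of a track has length at most $|g|+R$,
and lemma \ref{lem:count} completes the proof of (1).

The element $g'$ has more decorations than $g$, so it is not cheap.
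Hence $|g'|>|x_{[0^n]}|+A(\#P+1) \geq |g|+A$.
\end{proof}

We now fix $q$ with $2^{q-1}\geq 2\kappa+3$, and put
$$B=\max\{|c_{[v]}| : \len(v) \leq \ell+q\}.$$
None of the constants depends on $n$. For each large $n$ we choose a
saturated element $g$, with set of decorated words $P$.

\subsection{Geodesics to saturated elements}

The first lemma says that a geodesic to $g$ cannot build the decoration
$c$ and later take it down. If it did, one extra move would turn this
wasted work into a new decoration.

\begin{lemma}\label{lem:waste}
Let $u \in U \setminus P$, and let $z$ be a term of a track for $g$.
Then $c_{[u]}^{-1}z$ is not rigid at $u$.
\end{lemma}

\begin{proof}
Let the track be $z_0,\dots,z_L$, put $h_i=c_{[u]}^{-1}z_i$, and
suppose that some $h_j$ is rigid at $u$. The element
$h_0=c_{[u]}^{-1}$ is not. Apply lemma \ref{lem:root}(1) to
$h_j,h_{j-1},\dots,h_0$. It gives an index $i$ so that $h_i$ is rigid
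at $u$ and $v=uh_i$ has length less than $\ell$.

Let $e=(cbc^{-1})_{[u]}$. By \eqref{eq:conj},
$$ez_i=c_{[u]}\,b_{[u]}\,h_i=c_{[u]}\,h_i\,b_{[v]}=z_i\,b_{[v]}.$$
Left invariance and \eqref{eq:track} now give
$$|eg| \leq |z_i|+d(z_i,ez_i)+d(ez_i,eg)
=|z_i|+|b_{[v]}|+d(z_i,g) \leq |g|+A.$$
But $eg$ is $g$ with the decoration $cbc^{-1}$ added at $u$. This
contradicts lemma \ref{lem:sat}(2).
\end{proof}

The second lemma says that every undecorated word comes near the root
twice, once on the way down to $0^n$ and once on the way back.

\begin{lemma}\label{lem:twice}
Let $y_0,\dots,y_L$ be a track for $g$. There is an index $k$ so that
for every $u \in U \setminus P$ there are indices $i(u)<k<i'(u)$ for
which $y_{i(u)}$ and $y_{i'(u)}$ are rigid at $u$, with images of
length at most $\ell+q$.
\end{lemma}

\begin{proof}
The identity is rigid at $0^n$ and $g$ is not. By lemma
\ref{lem:root}(1), some $y_k$ is rigid at $0^n$ with
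$\len(0^ny_k)<\ell$. Let $u=0^j1w$ lie in $U \setminus P$.

If $y_k$ were rigid at $0^j$, then $0^ny_k$ would have length at least
$n-j \geq \ell$. So it is not. By lemma \ref{lem:root}(1) there is
$i<k$ so that $y_i$ is rigid at $0^j$, with image shorter than $\ell$.
We take $i(u)=i$.

The maps $y_k$ and $g^{-1}y_k$ send $[0^n]$ onto the same set. They do
not agree on $[0^n]$, and the first is rigid there. Hence $g^{-1}y_k$
is not rigid at $0^n$, and so not at $0^j$. Apply lemma
\ref{lem:root}(1) to
$$1=g^{-1}y_L,\quad g^{-1}y_{L-1},\quad\dots,\quad g^{-1}y_k.$$
We obtain $i'>k$ so that $g^{-1}y_{i'}$ is rigid at $0^j$, with image
shorter than $\ell$. Since $g$ fixes $[u]$ pointwise, $y_{i'}$ agrees
with $g^{-1}y_{i'}$ on $[u]$. We take $i'(u)=i'$.
\end{proof}

By \eqref{eq:conj} and the definition of $B$,
\begin{equation}\label{eq:switch}
d(y_i,\,c_{[u]}y_i) \leq B \qquad\text{for } i \in \{i(u),i'(u)\}.
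\end{equation}

\section{Unstable geodesics}

\subsection{Paths far from every geodesic}

The {\em defect} of a path is its length minus the distance between its
endpoints.

\begin{theorem}\label{thm:main}
Let $F \leq G \leq V$, and let $G$ act properly and cocompactly on a
connected, locally finite graph $\Gamma$. There are constants
$\delta,\epsilon>0$ and elements $g$ with $|g|$ arbitrarily large which
have the following property. Some path from $o$ to $go$ of defect at
most $\delta$ contains a vertex at distance at least
$\epsilon\log|g|$ from every geodesic from $o$ to $go$.
\end{theorem}

The path builds $c$ at a word $u$, carries it deep into the tree, and
later takes it down. Commuting two elements with distant supports is a
familiar device in $F$; see for example Belk and Bux \cite{bb}.
Saturation is what allows us to use it without knowing the geodesics.

\begin{proof}
Let $g$ be saturated. Choose a track $y_0,\dots,y_L$ for $g$, and let
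$k$ be as in lemma \ref{lem:twice}.

We first select $u$. By lemma \ref{lem:sat}(1), at most $\kappa n$
words of $U$ lie in $P$, and $y_k$ fails to be rigid at no more than
$\kappa n$ words. There are fewer than $2n$ binary words of length less
than $\log_2 n$, so fewer than $2n$ words have such an image under
$y_k$. As $\#U \geq (2\kappa+3)n$, there is $u \in U \setminus P$ so
that $y_k$ is rigid at $u$ and
$$\len(uy_k) \geq \log_2 n.$$

Put $z=c_{[u]}y_k$, $i=i(u)$ and $i'=i'(u)$. Join by geodesics the
vertices of $\Gamma$ corresponding to
$$1,\quad y_i,\quad c_{[u]}y_i,\quad z,\quad c_{[u]}y_{i'},\quad
y_{i'},\quad g.$$
By \eqref{eq:track}, \eqref{eq:switch} and left invariance, this path
has defect at most $\delta=2B+6R$.

Suppose that $zo$ lies within an integer distance $D$ of some geodesic
from $o$ to $go$. A track of that geodesic has a term $z'$ with
$d(z,z') \leq D+R$. Thus $z^{-1}z'$ is a product of at most $D+R+1$
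elements of $\Sigma$. If $\ell(D+R+1) \leq \log_2 n$, then lemma
\ref{lem:root}(2) shows that
$$c_{[u]}^{-1}z'=y_k\,(z^{-1}z')$$
is rigid at $u$, contradicting lemma \ref{lem:waste}. Hence
$$D>\frac{\log_2 n}{\ell}-R-1.$$
Since $|g| \leq \kappa n$, and $|g|$ tends to infinity with $n$, the
theorem follows.
\end{proof}

\subsection{Fellow travelers and intervals}

\begin{corollary}\label{cor:fftp}
None of $F$, $T$ and $V$ has the falsification by fellow traveler
property with respect to any finite generating set. More generally, no
graph $\Gamma$ as in theorem \ref{thm:main} has this property.
\end{corollary}

\begin{proof}
Suppose the property holds with constant $K$, in either its synchronous
or its asynchronous form. A path of defect at most $\delta$ becomes a
geodesic after at most $\delta$ shortenings. It therefore lies within
$K\delta$ of a geodesic with the same endpoints, contrary to theorem
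\ref{thm:main}.
\end{proof}

It is natural to ask whether true geodesics are unstable as well, as
they are for the seesaw words of \cite{seesaw}. Let $I(p,p')$ be the
set of vertices on geodesics from $p$ to $p'$. Following Lang
\cite{lang}, a graph has {\em stable intervals} if there is a constant
$\beta$ so that $I(p,p')$ and $I(p,p'')$ are at Hausdorff distance at
most $\beta$ whenever $p'$ and $p''$ are adjacent.

\begin{corollary}\label{cor:stable}
No graph $\Gamma$ as in theorem \ref{thm:main} has stable intervals. In
particular, every Cayley graph of $F$ contains adjacent vertices $p'$,
$p''$ so that some geodesic from the identity to $p'$ passes through a
vertex as far as we wish from all geodesics from the identity to $p''$.
\end{corollary}

\begin{proof}
Suppose that $\Gamma$ has stable intervals with constant $\beta$. Let
$p_0$ be a vertex on a path of defect at most $\delta$ from $o$ to
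$go$, and let $p_0,\dots,p_r=go$ be a geodesic. Since
$d_\Gamma(o,p_0)+r \leq |g|+\delta$, the distance from $o$ increases at
all but at most $\delta$ of its steps. When it increases,
$I(o,p_i)\subseteq I(o,p_{i+1})$. At the other steps, $I(o,p_i)$ lies
within $\beta$ of $I(o,p_{i+1})$. Thus $p_0$ lies within $\beta\delta$
of $I(o,go)$, contrary to theorem \ref{thm:main}.
\end{proof}

Every weakly modular graph has stable intervals, with $\beta=1$
\cite{helly}. It follows that none of $F$, $T$ and $V$ acts properly
and cocompactly on a locally finite weakly modular graph.

\section{Cone types}

Let $S$ be a finite symmetric generating set of $G$, and let $\Gamma$
be its Cayley graph. The {\em cone type} of an element is the set of
words which continue a geodesic to it geodesically. There are finitely
many cone types exactly when the language of all geodesic words is
regular.

Write $\Geo_\delta$ for the language of words over $S$ of defect at
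most $\delta$, so that $\Geo_0$ is the language of geodesics. Let $S_r$
be the ball of radius $r$ about the identity. It is a generating set,
and $h$ has length $\lceil |h|/r\rceil$ with respect to it.

\begin{theorem}\label{thm:cones}
Let $F \leq G \leq V$, and let $S$ be any finite symmetric generating
set of $G$.
\begin{enumerate}
\item For all sufficiently large $\delta$, the language $\Geo_\delta$
is not regular.
\item For all sufficiently large $r$, the group $G$ has infinitely many
cone types with respect to $S_r$.
\end{enumerate}
\end{theorem}

We use the usual test of Myhill and Nerode. Suppose we have pairs of
words $(\alpha_u,\beta_u)$ so that $\alpha_u\beta_v$ lies in a language
exactly when $u \neq v$. Then a deterministic automaton for the
language is in different states after reading different $\alpha_u$.

\begin{proof}
Let $g$ be saturated, and let $y_0,\dots,y_L$ be a geodesic from $1$ to
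$g$. Take $k$, $i(u)$ and $i'(u)$ from lemma \ref{lem:twice}. There are
at least $n$ words in $U \setminus P$.

For each of them, let $\alpha_u$ be the word read along the geodesic
from $y_0$ to $y_k$, with a shortest word for $c_{[uy_{i(u)}]}$
inserted at time $i(u)$. Let $\beta_u$ be the word read from $y_k$ to
$y_L$, with a shortest word for $c_{[uy_{i'(u)}]}^{-1}$ inserted at
time $i'(u)$. Each insertion has between $1$ and $B$ letters. By
\eqref{eq:conj}, $\alpha_u$ represents $c_{[u]}y_k$ and $\beta_v$
represents $y_k^{-1}c_{[v]}^{-1}g$. So $\alpha_u\beta_v$ represents
$c_{[u]}c_{[v]}^{-1}g$. Lemma \ref{lem:sat}(2) gives
\begin{equation}\label{eq:fool}
|c_{[u]}c_{[v]}^{-1}g|=L \ \text{ if } u=v, \qquad
|c_{[u]}c_{[v]}^{-1}g|>L \ \text{ if } u \neq v.
\end{equation}

We first prove (1). For at least $n/B^2$ of the words $u$, the two
insertions have the same pair of lengths $(a,a')$. Among these words,
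$\alpha_u\beta_v$ lies in $\Geo_{a+a'-1}$ exactly when $u \neq v$. Some
value $\delta_0=a+a'-1$ occurs for infinitely many $n$, so
$\Geo_{\delta_0}$ is not regular.

If $\rho$ is a word of length $t$ representing the identity, then
$w \in \Geo_{\delta_0}$ exactly when $\rho w \in \Geo_{\delta_0+t}$.
Hence $\Geo_{\delta_0+t}$ is not regular either. If some such $\rho$
has odd length, all large values of $t$ occur. Otherwise all even
values occur and all defects are even, so that
$\Geo_{2j+1}=\Geo_{2j}$. This proves (1).

For (2), fix $r \geq 2B$. Cut a word over $S$ from the left into blocks
of $r$ letters, the last of which may be shorter, and regard each block
as a letter of $S_r$. Let $\mathcal L$ consist of the words which then
become geodesic over $S_r$. An automaton can store the current block,
so it suffices to show that $\mathcal L$ is not regular.

Let $L'$ be the largest multiple of $r$ with $L' \leq L$. Under each
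$y_i$, fewer than $2^{\ell+q+1}$ words have an image of length at most
$\ell+q$. So we may discard at most $2^{\ell+q+1}r$ words $u$ and
assume that $i'(u) \leq L'$. Let $\beta'_u$ be $\beta_u$ with its last
$L-L'$ letters removed.

The word $\alpha_u\beta'_v$ has more than $L'$ letters and at most
$L'+r$, so it has $L'/r+1$ blocks. It therefore lies in $\mathcal L$
exactly when the element it represents has length greater than $L'$.
For $u=v$ this element is $y_{L'}$, of length $L'$. For $u \neq v$ it
lies within $L-L'$ of $c_{[u]}c_{[v]}^{-1}g$, so by \eqref{eq:fool} its
length exceeds $L'$. An automaton for $\mathcal L$ thus needs at least
$n-2^{\ell+q+1}r$ states, for every large $n$, which is impossible.
\end{proof}

The insertions above cost a bounded number of letters which we cannot
control. This is why the proof does not reach $\delta=0$ or $r=1$.

\end{document}
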